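# Global existence of large solutions to the Caflisch–Miksis–Papanicolaou–Ting model of sound propagation in bubbly liquids

Claude

*Autonomous unpublished manuscript*

**Summary.** We study the effective equations of Caflisch, Miksis, Papanicolaou, and Ting, which couple the acoustic field in a liquid to a continuum of Rayleigh–Plesset bubbles. Caflisch proved in 1985 that their solutions are global in one space dimension. We prove global existence and uniqueness in two and three dimensions, for data of arbitrary size and without any need for damping. In particular, bubbles do not collapse and shocks do not form. The result holds for every polytropic exponent $\gamma\ge1$, and this range is sharp. It allows for Lipschitz domains, bounded measurable coefficients, and a distribution of bubble sizes. The bounds are uniform in the viscosities, which also yields the inviscid limit on every finite time interval.

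**Keywords:** bubbly liquids, Rayleigh–Plesset equation, nonlinear acoustics, global existence

## 1 Introduction

Even a small volume fraction of gas bubbles makes sound propagation in a liquid strongly nonlinear. This effect is central to acoustic cavitation and to contrast-enhanced ultrasound imaging. A standard model goes back to van Wijngaarden [1] and was derived by Caflisch, Miksis, Papanicolaou, and Ting [2]; see [3] for bubbles of different sizes. Its unknowns are the acoustic velocity $\boldsymbol u(x,t)$, the acoustic pressure $p(x,t)$, and the bubble radius $R(x,\theta,t)$:

$$
\begin{aligned}
&\text{momentum balance:}&&\rho\,\boldsymbol u_t+\nabla p=0,\\
&\text{mass balance:}&&\kappa\,p_t+\nabla\cdot\boldsymbol u=\langle nV_t\rangle+f,\qquad V=\tfrac13R^3,\\
&\text{bubble dynamics:}&&\rho\left(RR_{tt}+\tfrac32R_t^2\right)+D(R)R_t=F(R)-p .
\end{aligned}\tag{1}
$$

Here $\rho(x)$ and $\kappa(x)$ are the density and compressibility of the liquid, $n(x,\theta)/4\pi$ is the number density of bubbles, and $f$ is a source. The label $\theta$ measures the amount of gas in a bubble, and $\langle\cdot\rangle$ is the average over $\theta$. The restoring pressure and the damping coefficient are

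$$
F(R)=\theta R^{-3\gamma}-p_\infty-\frac{2\sigma(R)}{R},\qquad D(R)=\frac{4\mu}{R}+\frac{4\eta}{R^2},
$$

with polytropic exponent $\gamma$, ambient pressure $p_\infty$, surface tension $\sigma$, and liquid viscosity $\mu$. For free bubbles, $\sigma$ is constant and $\eta=0$. A variable $\sigma$ and a shell viscosity $\eta$ describe coated bubbles [4].

A bubble driven by a strong field can be compressed to a very small radius. As it rebounds, it emits a sharp pressure pulse. In more than one dimension these pulses can focus and drive other bubbles harder. The question is whether this feedback can produce a singularity in finite time.

### 1.1 An example of collapse

Some condition on the gas is necessary. Let $0<\gamma<1$ and $\mu=\eta=\sigma=f=0$. Consider identical bubbles in a rigid container, with constant coefficients. Then (1) has spatially constant solutions with $\boldsymbol u=0$ and $p=\frac n\kappa(V-V(0))$, which conserve

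$$
\frac\rho2R^3R_t^2+\frac{p_\infty}{3}R^3-\frac{\theta R^{3-3\gamma}}{3-3\gamma}+\frac n{2\kappa}(V-V(0))^2 .
$$

The last three terms are bounded for $0<R\le R(0)$. If $R_t(0)$ is sufficiently negative, then $R^{3/2}R_t\le-1$ as long as the solution exists, so $R$ reaches zero in finite time.

We therefore assume $\gamma\ge1$. This covers all physical cases, from the isothermal to the adiabatic one.

### 1.2 Main contributions

We show that for $\gamma\geq1$ no singularity forms in dimensions $d\le3$. Theorem 1 gives unique global solutions of (1) for large data in heterogeneous media. Theorem 2 gives the vanishing viscosity limit with a linear rate. Theorem 3 treats clouds that fill the whole space and shows that smooth data yield smooth solutions for all time. At the endpoint $\gamma=1$ we require $\eta=0$, which holds in the original model.

The proof rests on two observations.

- The radius and energy of a bubble are controlled by the supremum of the *pressure impulse* $\varphi=\int_0^tp\,\mathrm ds$, however large or oscillatory $p$ may be.
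- In the absence of viscosity, the singular terms in $V_{tt}$ are all nonnegative. This leads to a bound on the total variation of $V_t$ in time that does not involve the minimal radius.

Together with the energy identity, these facts give the source $\langle nV_t\rangle$ half a time derivative in $L^2$, in the Besov sense. The wave equation converts time regularity into spatial regularity. In three dimensions, the gain falls short of a bound on $\varphi$ by a logarithm, which we recover in a second step. No dispersive estimates are needed.

The closest earlier result is that of Caflisch [5], who proved global existence of smooth solutions in one dimension using energy conservation and a nonlinear Grönwall inequality. As far as we know, the large-data problem has remained open in two and three dimensions. Nikolić and Rauscher [6] proved local-in-time existence for Rayleigh–Plesset bubbles coupled to the damped Westervelt equation. Their model also contains the nonlinearity of the liquid itself, which is not treated here. In optics, Joly, Métivier, and Rauch [7] proved global solvability for Maxwell's equations coupled to anharmonic oscillators with a saturated nonlinearity. The nonlinearity in (1) is instead singular at $R=0$.

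### Notation

We write $\|\cdot\|_q$ for the $L^q$ norm in space. Bochner norms such as $\|\cdot\|_{L^1(L^2)}$ refer to the time interval $(0,T)$. Constants $C$ may depend on the medium and on the bound $K$ for the data introduced below. They do not depend on $T$, and they depend on $\mu,\eta$ only through upper bounds. We write $X\lesssim Y$ if $X\le C(1+T)^bY$ with an absolute exponent $b$. Finally, $\delta_hg(t)=g(t+h)-g(t)$, and integrals over $(0,T-h)$ are zero if $h\ge T$.

## 2 Existence of solutions

Let $\Omega\subset\mathbb R^d$ be open, with $d\le3$. We allow either of two boundary conditions.

- For $p=0$ on $\partial\Omega$, we set $\mathcal V=H_0^1(\Omega)$. Here $\Omega$ is arbitrary and may equal $\mathbb R^d$.
- For $\boldsymbol u\cdot\nu=0$ on $\partial\Omega$, we set $\mathcal V=H^1(\Omega)$. Here we assume $H^1(\Omega)\hookrightarrow L^6(\Omega)$, as holds for bounded and exterior Lipschitz domains.

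In both cases $\mathcal V\hookrightarrow L^6(\Omega)$. The velocity takes values in

$$
\mathcal U=\{\boldsymbol u\in H(\operatorname{div};\Omega):\ (\nabla\cdot\boldsymbol u,v)_{L^2}=-(\boldsymbol u,\nabla v)_{L^2}\ \text{ for all }v\in\mathcal V\}.
$$

As in the analysis of a first-order ultrasound model in [8], the divergence is the only spatial derivative of $\boldsymbol u$ that we estimate. The solution space is $\mathcal X_T=X_{\boldsymbol u}\times X_p\times X_R$, where

$$
\begin{aligned}
X_{\boldsymbol u}&=C([0,T];\mathcal U)\cap C^1([0,T];L^2(\Omega)^d),\\
X_p&=C([0,T];\mathcal V)\cap C^1([0,T];L^2(\Omega)),\\
X_R&=C^1([0,T];L^\infty(\Omega\times\Theta)).
\end{aligned}
$$

**Assumptions on the medium.** The label $\theta$ ranges over a compact set $\Theta\subset(0,\infty)$ with a Borel probability measure, which defines $\langle\cdot\rangle$. The functions $\rho,\kappa$ are positive, $n$ is measurable, and

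$$
\rho,\ \rho^{-1},\ \kappa,\ \kappa^{-1}\in L^\infty(\Omega),\qquad 0\le n(x,\theta)\le\bar n(x),\quad \bar n\in L^1(\Omega)\cap L^\infty(\Omega).\tag{2}
$$

The function $\sigma:(0,\infty)\to[0,\infty)$ is bounded and locally Lipschitz. The constants satisfy

$$
p_\infty>0,\qquad\mu,\eta\ge0,\qquad\gamma\ge1,\qquad\eta=0\ \text{ if }\gamma=1.\tag{3}
$$

**Assumptions on data.** We prescribe $(\boldsymbol u,p,R,R_t)|_{t=0}=(\boldsymbol u_0,p_0,R_0,R_1)$, with $\boldsymbol u_0\in\mathcal U$, $p_0\in\mathcal V$, and $R_0>0$. We take $f\in W^{1,1}(0,T;L^2(\Omega))$ and assume that, for some $K\ge1$,

$$
\|\boldsymbol u_0\|_{H(\operatorname{div})}+\|p_0\|_{H^1}+\|R_0\|_\infty+\|R_0^{-1}\|_\infty+\|R_1\|_\infty+\|f(0)\|_2+\|f_t\|_{L^1(L^2)}\le K.\tag{4}
$$

**Definition 1.** A triple $(\boldsymbol u,p,R)\in\mathcal X_T$ with $\operatorname{ess\,inf}R>0$ is a solution on $[0,T]$ if it attains the initial data, satisfies the first two equations of (1) in $L^2$, and satisfies

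$$
\rho(RR_t-R_0R_1)=\int_0^t\left(F(R)-p-D(R)R_t-\tfrac\rho2R_t^2\right)\mathrm ds
$$

a.e. in $\Omega\times\Theta$ for every $t\in[0,T]$.

By Fubini's theorem, we may choose representatives such that, for a.e. $(x,\theta)$, the function $R(x,\theta,\cdot)$ belongs to $W^{2,1}(0,T)$ and solves the third equation of (1).

### 2.1 Construction of local solutions

Let $L\ge1$ be the self-adjoint operator on $L^2(\Omega;\kappa\,\mathrm dx)$ associated with the form

$$
\int_\Omega\left(\rho^{-1}\nabla v\cdot\nabla\tilde v+\kappa v\tilde v\right)\mathrm dx,\qquad v,\tilde v\in\mathcal V.
$$

Thus $Lv=v-\kappa^{-1}\nabla\cdot(\rho^{-1}\nabla v)$ on $\mathcal D(L)=\{v\in\mathcal V:\rho^{-1}\nabla v\in\mathcal U\}$. We set

$$
Y_T=C([0,T];\mathcal D(L))\cap C^1([0,T];\mathcal V)\cap C^2([0,T];L^2(\Omega)).
$$

We measure the time regularity of $g\in C([0,T];L^2(\Omega))$ by

$$
\omega_g(h)=\int_0^{T-h}\|\delta_hg(t)\|_2\,\mathrm dt+h\|g\|_{L^\infty(L^2)} .
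$$

**Lemma 1.** *We have $\mathcal D(L)\hookrightarrow L^\infty(\Omega)$. Let $v$ be the mild solution of $v_{tt}+Lv=g$ with $v(0)=0$ and $v_t(0)=v_1$.*

*(a) If $v_1\in\mathcal V$ and $g\in W^{1,1}(0,T;L^2(\Omega))$, then $v\in Y_T$ and*

$$
\|v\|_{Y_T}\le C\left(\|v_1\|_{H^1}+\|g(0)\|_2+\|g_t\|_{L^1(L^2)}\right).
$$

*(b) If $v_1=0$ and $g\in C([0,T];L^2(\Omega))$, then for $2\le q\le\infty$,*

$$
\|v\|_{L^\infty(L^q)}\le C\sum_{k\ge0}2^{k(\frac12-\frac3q)}\omega_g(2^{-k}),\qquad
\|v_t\|_{L^\infty(L^q)}\le C\sum_{k\ge0}2^{k(\frac32-\frac3q)}\omega_g(2^{-k}).
$$

*Proof.* See the appendix. ∎

We now introduce the variables

$$
\varphi=\int_0^tp\,\mathrm ds,\qquad z=RR_t+\frac\varphi\rho .
$$

Absorbing the primitive of a rough forcing into the unknown is a familiar device for ordinary differential equations; see, for example, [9]. The bubble equation becomes

$$
R_t=\frac{z-\varphi/\rho}{R},\qquad z_t=\frac{F(R)-D(R)R_t}{\rho}-\frac12R_t^2,\qquad (R,z)(0)=(R_0,R_0R_1).\tag{5}
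$$

It implies

$$
V_{tt}=N-\frac{Rp}{\rho},\qquad N:=\frac R\rho\big(F(R)-D(R)R_t\big)+\frac12RR_t^2 .\tag{6}
$$

After substituting for $R_t$, the right-hand sides in (5), as well as $V_t$ and $N$, are locally Lipschitz functions of $(R,z,\varphi)\in(0,\infty)\times\mathbb R^2$, uniformly in $(x,\theta)$.

Since $\boldsymbol u=\boldsymbol u_0-\rho^{-1}\nabla\varphi$, the two acoustic equations reduce to

$$
\varphi_{tt}+L\varphi=g:=\kappa^{-1}\left(S+f-\nabla\cdot\boldsymbol u_0\right)+\varphi,\qquad S:=\langle nV_t\rangle,\tag{7}
$$

with $\varphi(0)=0$ and $\varphi_t(0)=p_0$. By the description of $\mathcal D(L)$, solutions in the sense of Definition 1 correspond exactly to solutions of (5), (7) with $\varphi\in Y_T$, $R,z\in X_R$, and $\operatorname{ess\,inf}R>0$.

**Proposition 1.** *Under assumptions (2)–(4), there is $\tau=\tau(K)>0$ such that a solution exists on $[0,\min\{\tau,T\}]$.*

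*Moreover, consider two solutions on $[0,T]$ whose norms in $\mathcal X_T$ and whose reciprocal radii are bounded by $K'$. Let $\varepsilon$ be the sum of the differences of their data $(\boldsymbol u_0,p_0,R_0,R_1,f)$ in the norms of (4), and of the absolute differences of their viscosities $\mu,\eta$. Then their distance in $\mathcal X_T$ is at most $C(K',T)\,\varepsilon$. In particular, solutions are unique.*

*Proof.* We may take $\tau\le T$. Let $\mathcal B=\{\varphi\in Y_\tau:\varphi(0)=0,\ \|\varphi\|_{Y_\tau}\le r\}$. By Lemma 1, elements of $\mathcal B$ are bounded by $Cr$ in $C([0,\tau];L^\infty)$.

For $\tau=\tau(K,r)$ small, the Picard–Lindelöf theorem in $L^\infty(\Omega\times\Theta)^2$ gives a solution of (5) with $(2K)^{-1}\le R\le2K$ and $|z|\le2K^2$. It depends Lipschitz continuously on $\varphi\in C([0,\tau];L^\infty)$. Define $g$ by the formula in (7). Let $\mathcal T\varphi$ solve $v_{tt}+Lv=g$ with $v(0)=0$ and $v_t(0)=p_0$.

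The value $g(0)$ is determined by the data, and (6) gives

$$
g_t=\kappa^{-1}\left(\big\langle n(N-R\varphi_t/\rho)\big\rangle+f_t\right)+\varphi_t .\tag{8}
$$

Since $\bar n\in L^2\cap L^\infty$, Lemma 1(a) yields

$$
\|\mathcal T\varphi\|_{Y_\tau}\le C(K)+\tau C(K,r),\qquad
\|\mathcal T\varphi-\mathcal T\tilde\varphi\|_{Y_\tau}\le\tau C(K,r)\|\varphi-\tilde\varphi\|_{Y_\tau}.
$$

We choose $r=2C(K)$ and then $\tau$ small. Then $\mathcal T$ is a contraction on $\mathcal B$, which proves existence.

For two solutions, set

$$
y(t)=\|\varphi-\tilde\varphi\|_{Y_t}+\|(R-\tilde R,z-\tilde z)\|_{C([0,t];L^\infty)}.
$$

The expressions in (5) and (8) are affine in $(\mu,\eta)$. Their Lipschitz bounds and Lemma 1(a) give $y(t)\le C(K',T)\big(\varepsilon+\int_0^ty\,\mathrm ds\big)$. Grönwall's inequality finishes the proof. ∎

In Sections 2.2–2.4 we fix a solution on an interval $[0,T]$ and bound it in terms of $K$ and $T$.

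### 2.2 Energy identity

Let

$$
U(R)=C_U-\int_1^RF(r)r^2\,\mathrm dr .
$$

Since $p_\infty>0$ and $\gamma\ge1$, we can choose $C_U$ so that $U\ge1$ for all $R>0$ and $\theta\in\Theta$. Direct integration shows that

$$
W(R)\le CU(R),\qquad U(R)\le C\left(1+R^3+W(R)\right),\qquad
W(R):=\begin{cases}R^{3-3\gamma},&\gamma>1,\\ \log_+(1/R),&\gamma=1.\end{cases}\tag{9}
$$

In both cases $\log_+(1/R)\le CU(R)$.

We introduce the finite measure $\mathrm dm=\bar n^2\,\mathrm dx\le C\,\mathrm dx$ and the functions

$$
\Phi(x)=1+\max_{0\le t\le T}|\varphi(x,t)|,\qquad P(x)=1+\int_0^T|p(x,t)|\,\mathrm dt .
$$

Note that $1\le\Phi\le P$.

**Proposition 2.** *The energy*

$$
E=\int_\Omega\left(\frac\kappa2p^2+\frac\rho2|\boldsymbol u|^2+\Big\langle n\Big(\frac\rho2R^3R_t^2+U(R)\Big)\Big\rangle\right)\mathrm dx
$$

*satisfies*

$$
\frac{\mathrm dE}{\mathrm dt}+\int_\Omega\langle nD(R)R^2R_t^2\rangle\,\mathrm dx=\int_\Omega fp\,\mathrm dx.
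$$

*Consequently,*

$$
\|p\|_{L^\infty(L^2)}+\|\varphi\|_{L^\infty(H^1)}+\|\Phi\|_{L^4(m)}+\|P\|_{L^2(m)}\lesssim1.\tag{10}
$$

*Proof.* We test the three equations of (1) with $\boldsymbol u$, $p$, and $nV_t$, respectively, and add the results. The terms $(\nabla p,\boldsymbol u)_{L^2}$ and $(\nabla\cdot\boldsymbol u,p)_{L^2}$ cancel, as do the two coupling terms $\int_\Omega pS\,\mathrm dx$. This gives the identity.

It follows that $E'\le C\|f\|_2E^{1/2}$, so $E\lesssim1$. This bounds $p$ and $P$. Since $\nabla\varphi=\rho(\boldsymbol u_0-\boldsymbol u)$, it also bounds $\varphi$ in $H^1$.

For $q\ge2$ we have $(\Phi-1)^q\le q\int_0^T|\varphi|^{q-1}|p|\,\mathrm dt$. Hence

$$
\|\Phi-1\|_q^q\le qT\,\|\varphi\|_{L^\infty(L^{2q-2})}^{q-1}\|p\|_{L^\infty(L^2)} .\tag{11}
$$

We take $q=4$ and use $\mathcal V\hookrightarrow L^6(\Omega)$. ∎

### 2.3 Estimates for a single bubble

In this subsection we fix $(x,\theta)$ and denote time derivatives by dots. Dividing the bubble equation by $\rho(x)$ changes $p$ and the parameters by a factor that is bounded above and below. We may therefore assume $\rho=1$. All constants are uniform in $(x,\theta)$.

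**Lemma 2.** *On $[0,T]$,*

$$
R\lesssim\Phi^{1/2},\qquad|\dot V|\lesssim\Phi^{3/2},\qquad U(R)\lesssim\Phi^{5/2}.\tag{12}
$$

*Proof.* Put $w=R\dot R=z-\varphi$, so that

$$
\dot R=\frac wR,\qquad\dot z=F-\frac{w^2}{2R^2}-\frac{Dw}R .
$$

We use the time-independent quantities

$$
M=\max\Big\{1,\max_{[0,T]}R\Big\},\qquad B=M\Phi^2+M^3,
$$

and the functions

$$
H=\tfrac12Rz^2+U(R),\qquad G=Rz,\qquad Q=R^{3-3\gamma}+Rz^2 .
$$

*A corrected energy.* Using $U'=-R^2F$, we compute

$$
\dot H=\varphi\Big(RF+\frac{zw}{2R}\Big)-Dzw,\qquad
\dot G=RF+\frac{z^2-\varphi^2}{2R}-Dw .
$$

We have $R^3F=\theta R^{3-3\gamma}-p_\infty R^3-2\sigma R^2$. Also, $R^2\le R\Phi^2+R^3$ and $|zw|\le2z^2+\Phi^2$. With $c_0=\min\{\theta,\frac12\}$, it follows that

$$
\begin{aligned}
R^2\dot H&\le C_1\Phi Q+C\Phi(R\Phi^2+R^3)+R^2D\,(\Phi|w|-w^2),\\
R^2\dot G&\ge c_0Q-C(R\Phi^2+R^3)-R^2D\,|w| .
\end{aligned}
$$

Set $a=(C_1+1)/c_0$ and $J=H-a\Phi G$. Since $R^2D=4\mu R+4\eta$ and $(a+1)\Phi|w|-w^2\le\frac14(a+1)^2\Phi^2$, we obtain

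$$
R^2\dot J\le\Phi\left(C_2\left(R\Phi^2+R^3+\eta\Phi\right)-Q\right).\tag{13}
$$

Moreover, $|G|\le(2MH)^{1/2}$, so Young's inequality gives

$$
\tfrac12H-a^2B\le J\le\tfrac32H+a^2B .\tag{14}
$$

*Monotonicity at high energy.* We claim that there is a constant $\ell$, independent of $T$, $\Phi$, and $M$, such that $\dot J\le0$ whenever $H\ge\ell B$.

By (9), we have $H\le C_3(Rz^2+W(R)+B)$. Thus $H\ge\ell B$ implies

$$
Rz^2\ge\ell'B\quad\text{or}\quad W(R)\ge\ell'B,\qquad\text{where }\ \ell'=\tfrac12(\ell/C_3-1).
$$

We take $\ell$ so large that $\ell'\ge2C_2(1+\eta)$.

If the first alternative holds, or if $\gamma>1$, then $Q\ge\ell'B$. Since $R\Phi^2+R^3+\eta\Phi\le(1+\eta)B$, the right-hand side of (13) is nonpositive.

In the remaining case, $\gamma=1$, $\eta=0$, and $R\le e^{-\ell'\Phi^2}$. Then

$$
R\Phi^2+R^3\le2R\Phi^2\le2/\ell',\qquad Q\ge1,
$$

and the right-hand side of (13) is again nonpositive. This proves the claim.

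*Conclusion.* We enlarge $\ell$ so that $H(0)\le\ell\le\ell B$. Suppose that $H(t)>\ell B$, and let $t_0<t$ be the last earlier time at which $H=\ell B$. Then $J(t)\le J(t_0)$, and (14) gives $H(t)\le(3\ell+4a^2)B$. Hence $H\le CB$ on $[0,T]$. In particular,

$$
\Big|\frac{\mathrm d}{\mathrm dt}\tfrac25R^{5/2}\Big|=R^{1/2}|w|\le(2H)^{1/2}+M^{1/2}\Phi\le CM^{1/2}(\Phi+M).
$$

Integrating and dividing by $M^{1/2}$ gives $M^2\le C+CT(\Phi+M)$. By Young's inequality, $M^2\lesssim\Phi$. Therefore

$$
|\dot V|=R|w|\le CM(\Phi+M)\lesssim\Phi^{3/2},\qquad U\le H\le CB\lesssim\Phi^{5/2}.\qquad∎
$$

The quantity $N$ in (6) can be very large during a rebound. The next lemma shows that its time integral remains moderate.

**Lemma 3.** *We have*

$$
\|N\|_{L^1(0,T)}+\|\ddot V\|_{L^1(0,T)}\lesssim\Phi^{1/2}P,\qquad
\log\left(1+\|N\|_{L^\infty(0,T)}\right)\lesssim\Phi^{5/2}.\tag{15}
$$

*Proof.* Write $N=N_+-N_--Dw$, where

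$$
N_+=\theta R^{1-3\gamma}+\frac{w^2}{2R}\ge0,\qquad0\le N_-=p_\infty R+2\sigma(R)\lesssim\Phi^{1/2}.
$$

The damping term is a derivative: $Dw=\frac{\mathrm d}{\mathrm dt}(4\mu R+4\eta\log R)$. Integrating (6) therefore gives

$$
\int_0^TN_+\,\mathrm dt=\Big[\dot V+4\mu R+4\eta\log R\Big]_0^T+\int_0^T(N_-+Rp)\,\mathrm dt\lesssim\Phi^{1/2}P.
$$

Here we used (12), $\Phi\le P$, and $\log R(T)\le R(T)$.

Next, $\dot V$ has the sign of $w$. Multiplying (6) by this sign, we find that a.e.

$$
\frac{\mathrm d}{\mathrm dt}|\dot V|+D|w|\le N_++N_-+R|p| .
$$

Thus $\int_0^TD|w|\,\mathrm dt\lesssim\Phi^{1/2}P$ as well, which proves the first estimate.

Finally, $w=\dot V/R$, so $|N|$ is bounded by a polynomial in $R$, $1/R$, and $|\dot V|$. The second estimate follows from (12) and $\log_+(1/R)\le CU(R)$. ∎

### 2.4 Estimate of the pressure impulse

We now combine the estimates for single bubbles with the wave equation.

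**Proposition 3.** *We have $\|\varphi\|_{L^\infty(L^\infty)}\lesssim1$.*

*Proof.* Write $\varphi=\varphi^{0}+v$, where $v$ solves $v_{tt}+Lv=S/\kappa$ with zero initial data. By (7), the function $\varphi^0$ solves a wave equation with right-hand side $\kappa^{-1}(f-\nabla\cdot\boldsymbol u_0)+\varphi$. The time derivative of this right-hand side is $f_t/\kappa+p$. Lemma 1(a) and (10) give $\|\varphi^0\|_{Y_T}\lesssim1$, and so

$$
\|\varphi^0\|_{L^\infty(L^2\cap L^\infty)}+\|\varphi^0_t\|_{L^\infty(L^2\cap L^6)}\lesssim1.\tag{16}
$$

To estimate $v$, we bound $\omega_S$ and use $\omega_{S/\kappa}\le C\omega_S$. For an absolutely continuous function $\psi$, we will use the inequality

$$
\int_0^{T-h}|\delta_h\psi|^2\,\mathrm dt\le h\,\|\psi_t\|_{L^1(0,T)}\sup_t|\delta_h\psi(t)|,\tag{17}
$$

which follows from $\int_0^{T-h}|\delta_h\psi|\,\mathrm dt\le h\|\psi_t\|_{L^1(0,T)}$.

*Gain of half a derivative.* Apply (17) to $\psi=V_t$. By Lemmas 2 and 3,

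$$
\int_0^{T-h}|\delta_hV_t|^2\,\mathrm dt\lesssim h\,\Phi^{1/2}P\,\Phi^{3/2}=h\,\Phi^2P .
$$

The energy bounds (10) give exactly the integrability needed for this product. Indeed, Jensen's inequality in $\theta$ and the Cauchy–Schwarz inequality in $x$ yield

$$
\int_0^{T-h}\|\delta_hS\|_2^2\,\mathrm dt\lesssim h\int_\Omega\Phi^2P\,\mathrm dm\le h\|\Phi\|_{L^4(m)}^2\|P\|_{L^2(m)}\lesssim h .
$$

We also have $\|S(t)\|_2^2\lesssim\int_\Omega\Phi^3\,\mathrm dm\lesssim1$. Hence $\omega_S(h)\lesssim h^{1/2}$ for $h\le1$. Lemma 1(b) now gives

$$
\|v\|_{L^\infty(L^q)}\lesssim\sum_{k\ge0}2^{-3k/q}\quad(2\le q<\infty),\qquad
\|v_t\|_{L^\infty(L^{8/3})}\lesssim\sum_{k\ge0}2^{-k/8}.
$$

We take $q=86$, add (16), and apply (11) with exponent $44$. Together with Minkowski's inequality for $P$, this gives

$$
\|\Phi\|_{L^{44}(m)}+\|p\|_{L^\infty(L^{8/3})}+\|P\|_{L^{8/3}(m)}\lesssim1.\tag{18}
$$

*Gain of a logarithm.* Using (6), we split the source as

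$$
S=\langle nA\rangle-S_1,\qquad A=V_t(0)+\int_0^tN\,\mathrm ds,\qquad S_1=\int_0^t\langle nR\rangle\frac p\rho\,\mathrm ds .
$$

By (12), (18), and Hölder's inequality,

$$
\|\partial_tS_1(t)\|_2\lesssim\|\Phi^{1/2}\|_{L^8(m)}\|p(t)\|_{L^{8/3}(m)}\lesssim1 .
$$

Thus $\omega_{S_1}(h)\lesssim h$ and $\|\langle nA\rangle\|_{L^\infty(L^2)}\lesssim1$.

Let $h=2^{-k}$ and fix $(x,\theta)$. There are two cases.

- If $\|N\|_{L^\infty(0,T)}\le2^{k/2}$, then $|\delta_hA|\le2^{-k/2}\le C(1+k)^{-4}$.
- Otherwise, the second estimate in (15) gives $1+k\lesssim\Phi^{5/2}$, and the first gives $|\delta_hA|\lesssim\Phi^{1/2}P$.

In both cases,

$$
\sup_t|\delta_hA(t)|\lesssim(1+k)^{-4}\,\Phi^{10}\,\Phi^{1/2}P .
$$

We apply (17) to $\psi=A$, use (15) again, and integrate in $(x,\theta)$. This gives

$$
\int_0^{T-h}\|\delta_h\langle nA\rangle\|_2^2\,\mathrm dt\lesssim\frac{2^{-k}}{(1+k)^4}\int_\Omega\Phi^{11}P^2\,\mathrm dm
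\le\frac{2^{-k}}{(1+k)^4}\|\Phi\|_{L^{44}(m)}^{11}\|P\|_{L^{8/3}(m)}^2 .
$$

By (18), we conclude that $\omega_S(2^{-k})\lesssim2^{-k/2}(1+k)^{-2}$. Lemma 1(b) with $q=\infty$ yields

$$
\|v\|_{L^\infty(L^\infty)}\lesssim\sum_{k\ge0}(1+k)^{-2}\lesssim1 .
$$

Together with (16), this proves the proposition. ∎

### 2.5 Extending the existence interval

Let the data satisfy (4) on $[0,T]$, and consider a solution on any subinterval $[0,T']$. Proposition 3 gives $\|\Phi\|_\infty\lesssim1$. By Lemma 2 and (9), we then have

$$
\|R\|_{L^\infty(L^\infty)}+\|V_t\|_{L^\infty(L^\infty)}+\|W(R)\|_{L^\infty(L^\infty)}\lesssim1
$$

on this subinterval. Hence $1/R$, $R_t$, and $N$ are bounded in terms of $K$ and $T$. If $\gamma>1$, these bounds are polynomial in $T$.

By (8) and (10), $g_t$ is then bounded in $L^1(0,T';L^2(\Omega))$. Lemma 1(a) bounds $\varphi$ in $Y_{T'}$, and thus the solution in $\mathcal X_{T'}$, independently of $T'\le T$.

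The state at any time of existence therefore satisfies (4) with one fixed constant. Proposition 1 continues the solution by steps of a fixed length, so finitely many steps reach $T$. We have proved the main result.

**Theorem 1 (Global existence and uniqueness).** *Let $d\le3$, and let the domain and the medium satisfy the assumptions of this section, including (2) and (3). For every $T>0$, every $K\ge1$, and all data satisfying (4), system (1) has a unique solution on $[0,T]$ in the sense of Definition 1. It satisfies*

$$
\|(\boldsymbol u,p,R)\|_{\mathcal X_T}+\|1/R\|_{L^\infty(L^\infty)}\le C(K,T).\tag{19}
$$

*The constant depends on $\mu$ and $\eta$ only through upper bounds. If $\gamma>1$, it grows at most polynomially in $T$ for fixed $K$.*

## 3 The vanishing viscosity limit

The proof of Theorem 1 uses no lower bound on $\mu$ or $\eta$. Thus (19) holds with one constant for all $\mu,\eta\in[0,1]$ allowed by (3), including $\mu=\eta=0$. Inserting it as $K'$ in the second part of Proposition 1 gives the following result.

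**Theorem 2 (Stability and inviscid limit).** *Under the assumptions of Theorem 1, the solution in $\mathcal X_T$ is a Lipschitz function of the data on the set defined by (4). For fixed data, the solutions with viscosities $\mu,\eta\in[0,1]$ allowed by (3) satisfy*

$$
\big\|(\boldsymbol u,p,R)^{\mu,\eta}-(\boldsymbol u,p,R)^{0,0}\big\|_{\mathcal X_T}\le C(K,T)\,(\mu+\eta).
$$

## 4 Unbounded bubble clouds and smooth solutions

On $\Omega=\mathbb R^d$, the condition $\bar n\in L^1$ excludes a uniform cloud. We now remove it, together with all conditions on the data at infinity. By a *solution of locally finite energy* we mean a triple that satisfies Definition 1 on every ball, with $H^1$ and $H(\operatorname{div})$ in place of $\mathcal V$ and $\mathcal U$.

**Proposition 4.** *Consider two solutions of locally finite energy whose coefficients, sources, and initial data agree for $|x|<r$. Suppose that $n$ is bounded and $(\kappa\rho)^{-1/2}\le c$ there. Then the solutions agree for $|x|<r-ct$.*

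*Proof.* On the ball, $R$, $1/R$, and $R_t$ are bounded for both solutions. By (5), $z$ is bounded as well, and hence so is $\varphi=\rho(z-RR_t)$.

Denote differences of the two solutions by hats, and set

$$
e=\tfrac12\left(\kappa\hat p^2+\rho|\hat{\boldsymbol u}|^2+\hat\varphi^2+\langle\hat R^2+\hat z^2\rangle\right).
$$

The Lipschitz bounds noted after (6) give $e_t+\nabla\cdot(\hat p\hat{\boldsymbol u})\le C'e$, where $C'$ depends on the two solutions. Moreover, $|\hat p\hat{\boldsymbol u}|\le ce$.

We multiply by $\chi=(r-ct-|x|)_+$, which satisfies $\chi_t+c|\nabla\chi|=0$ a.e., and integrate. This gives

$$
\frac{\mathrm d}{\mathrm dt}\int\chi e\,\mathrm dx\le C'\int\chi e\,\mathrm dx.
$$

The integral vanishes at $t=0$, so it vanishes for all $t$. ∎

**Theorem 3 (Global solutions in the whole space).** *Let $\Omega=\mathbb R^d$ with $d\le3$. Let the medium satisfy the assumptions of Section 2, except that $\bar n$ need only be locally bounded. Suppose that the norms in (4) are finite on every ball and for every $T$. Then (1) has a unique global solution of locally finite energy.*

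*If, in addition, $\Theta$ is a single point and the coefficients, $\sigma$, $f$, and the initial data are smooth, then $(\boldsymbol u,p,R)\in C^\infty(\mathbb R^d\times[0,\infty))$.*

*Proof.* Choose $\chi_j\in C_c^\infty(\mathbb R^d;[0,1])$ equal to one for $|x|\le j$, and fix a constant $R_e>0$. Multiply $n,f,\boldsymbol u_0,p_0,R_1$ by $\chi_j$, and replace $R_0$ by $\chi_jR_0+(1-\chi_j)R_e$.

Theorem 1 gives a global solution of each truncated problem. Let $c=\|(\kappa\rho)^{-1/2}\|_\infty$. By Proposition 4, all solutions with index at least $j$ agree on $\{|x|<j-ct\}$. They therefore define a global solution, which is unique by the same proposition.

For smoothness, it suffices to treat one truncated problem. By Proposition 4, we may also modify $\rho$ and $\kappa$ smoothly for $|x|>j$ so that they are constant outside a compact set. We choose $R_e$ with $F(R_e)=0$. This is possible because $F(0+)=+\infty$ and $F(+\infty)=-p_\infty$.

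The vector $Z=(\boldsymbol u,p,\varphi,R-R_e,z)$ then solves a semilinear symmetric hyperbolic system with smooth, compactly supported data and source. Its nonlinear part $\mathcal N$ is a smooth function of $(x,\varphi,R,z)$ for $R>0$ and vanishes at $Z=0$.

For each integer $s\ge3$, this system has a local $H^s$ solution, which continues as long as its $H^s$ norm is bounded and $R$ stays away from zero [10, Ch. 2]. By uniqueness, it coincides with the solution of Theorem 1. Hence $(\varphi,R,z)$ stays in a compact subset of $\mathbb R\times(0,\infty)\times\mathbb R$ for $t\le T$.

On such a set, Moser's composition inequality [10, Ch. 2] gives $\|\mathcal N\|_{H^s}\le C(s,j,T)\|Z\|_{H^s}$. The linear $H^s$ energy estimate and Grönwall's inequality now bound $\|Z\|_{H^s}$ up to time $T$. Since $s$ and $T$ are arbitrary, $Z$ is smooth in $x$. The equations then give smoothness in $t$. ∎

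## Appendix

We use the following theorem of Varopoulos [11]; see also [12, Theorem 2.4.2]. Let $L\geq0$ be self-adjoint on an $L^2$ space, and suppose that $e^{-tL}$ preserves positivity and is contractive on $L^\infty$. If $\|v\|_6\le C\|L^{1/2}v\|_2$ on $\mathcal D(L^{1/2})$, then

$$
\|e^{-tL}v\|_\infty\le Ct^{-3/4}\|v\|_2\qquad\text{for all }t>0.\tag{20}
$$

This applies to our operator, because its form is a Dirichlet form and $\mathcal D(L^{1/2})=\mathcal V\hookrightarrow L^6(\Omega)$.

*Proof of Lemma 1.* We work in the complexification of $L^2(\Omega;\kappa\,\mathrm dx)$, whose norm is equivalent to the usual one. Let $\Lambda=L^{1/2}\ge1$, and let $\Pi_k$ be its spectral projection for $[2^k,2^{k+1})$, $k\ge0$.

We apply (20) with $t=4^{-k}$ to $e^{4^{-k}L}\Pi_kv$ and interpolate with $L^2$. This gives

$$
\|\Pi_kv\|_q\le C\,2^{k(\frac32-\frac3q)}\|\Pi_kv\|_2,\qquad2\le q\le\infty.\tag{21}
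$$

In particular, $\|v\|_\infty\le C\sum_k2^{-k/2}\|Lv\|_2$, which proves the embedding.

For (a), an integration by parts in Duhamel's formula gives

$$
\begin{aligned}
Lv(t)&=\sin(t\Lambda)\Lambda v_1+g(t)-\cos(t\Lambda)g(0)-\int_0^t\cos((t-s)\Lambda)g_t(s)\,\mathrm ds,\\
\Lambda v_t(t)&=\cos(t\Lambda)\Lambda v_1+\sin(t\Lambda)g(0)+\int_0^t\sin((t-s)\Lambda)g_t(s)\,\mathrm ds .
\end{aligned}
$$

Both right-hand sides are continuous in $L^2$ and satisfy the stated bound. The same follows for $v_{tt}=g-Lv$.

For (b), fix $t\in[0,T]$. Let $\tilde g=g$ on $[0,t]$ and $\tilde g=0$ elsewhere on $\mathbb R$. Then

$$
v_t(t)+i\Lambda v(t)=e^{it\Lambda}I,\qquad I=\int_{\mathbb R}e^{-is\Lambda}\tilde g(s)\,\mathrm ds .
$$

A change of variables shows that

$$
(e^{ih\Lambda}-1)I=\int_{\mathbb R}e^{-is\Lambda}\big(\tilde g(s+h)-\tilde g(s)\big)\,\mathrm ds .
$$

The right-hand side has norm at most $C\omega_g(h)$. The second term in the definition of $\omega_g$ accounts for the jumps of $\tilde g$ at $0$ and $t$.

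For $h=2^{-k}$ and $\lambda\in[2^k,2^{k+1})$, we have $|e^{ih\lambda}-1|\ge2\sin\frac12$. Therefore $\|\Pi_kI\|_2\le C\omega_g(2^{-k})$. Since $v$ is real-valued, it follows that

$$
\|\Pi_kv_t(t)\|_2+2^k\|\Pi_kv(t)\|_2\le C\omega_g(2^{-k}).
$$

Applying (21) and summing over $k$ proves (b). ∎
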